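\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Boundedness of stable solutions]
{A short proof of the boundedness of stable solutions to semilinear
elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabr\'e proved that stable solutions of $-\Delta u=f(u)$ obey an
$L^\infty$ estimate, for an arbitrary $C^1$ nonlinearity, in dimensions
$3$ and $4$ and, for the Dirichlet problem in a ball, up to dimension
$9$. We derive both cases, and dimension $5$, from a single first order
inequality. It comes from testing stability with the length of
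$(\lambda,x)\wedge\nabla u$, a modification of a test function of Huang,
Zhou, and Zou. The argument involves no level sets, no singular weights,
and no averaging over centers.

In a separate section we give a short proof of the interior bound up to
dimension $9$ without symmetry or boundary conditions, a recent result of
the same three authors.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain and let
$f\in C^1(\R)$. We study the equation
\begin{equation}\label{eq}
-\Delta u=f(u)\quad\text{in }\Omega
\end{equation}
and the Dirichlet problem
\begin{equation}\label{dir}
\left\{
\begin{array}{rcll}
-\Delta u&=&f(u)&\quad\text{in }\Omega\\
u&=&0&\quad\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
All solutions are taken in $C^\infty(\overline\Omega)$. A solution is
\emph{stable} when
\begin{equation}\label{stab}
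Q(\xi):=\int_\Omega\big(|\nabla\xi|^2-f'(u)\xi^2\big)\,dx\ge0
\end{equation}
for every $\xi\in C^1(\overline\Omega)$ vanishing on $\partial\Omega$ or,
equivalently, for every $\xi\in H^1_0(\Omega)$. Stability passes to
subdomains. It is also preserved by translations and by the rescalings
$u\mapsto t\,u(\lambda\,\cdot)$, with $f$ changed accordingly. We write
$$
L:=\Delta+f'(u),\qquad
K_\delta:=\{x\in\Omega:\dist(x,\partial\Omega)\ge\delta\}.
$$

We look for $L^\infty$ bounds that require nothing of $f$. They fail for
$n\ge10$, where $-2\log|x|$ is a stable weak solution with
$f(u)=2(n-2)e^u$.

The aim of this note is a simpler proof of the main theorem of
Cabr\'e~\cite{C19}. Its features are the following.
\begin{itemize}
\item The bound in general domains and the bound up to dimension $9$ for
radial solutions come from the same inequality, \eqref{key} below.
\item That inequality is proved with one integration by parts and one
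differentiation of an algebraic identity.
\item One smooth weight, times a cut-off, turns it into the decay of the
full Dirichlet energy. No absorption, iteration, or limiting procedure is
needed.
\end{itemize}

\subsection{Available results}
Bounds for exponential and power nonlinearities go back to Crandall and
Rabinowitz~\cite{CR}; see \cite{C26,D} for the later history. For
arbitrary $f$, Cabr\'e and Capella~\cite{CC} treated radial solutions with
$n\le9$, and Cabr\'e~\cite{C10} treated $n\le4$. In \cite{C19} he obtained
both results from two tools: the curvature estimate of Sternberg and
Zumbrun~\cite{SZ}, which corresponds to $\xi=|\nabla u|\eta$ in
\eqref{stab}, and a Hardy inequality on the level sets of $u$. Peng, Zhang,
and Zhou~\cite{PZZ} reached $n=5$, also starting from \cite{SZ}. For
$f\ge0$, the optimal range $n\le9$ is due to Cabr\'e, Figalli, Ros-Oton,
and Serra~\cite{CFRS}, who used $\xi=(x\cdot\nabla u)\eta$.

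The work closest to ours is that of Huang, Zhou, and Zou~\cite{HZZ}. For
$3\le n\le5$ they gave the simplest earlier proof that we know of. They
apply stability to the rotational derivatives
$x_i\partial_ju-x_j\partial_iu$, obtain decay for the part of $\nabla u$
tangent to the spheres about a point, and then average over that point to
recover the full gradient. The rotational derivatives about the center of
a radial solution vanish, so the radial range $n\le9$ needs another
argument. By a different and longer method, they also removed the
hypothesis $f\ge0$ for $6\le n\le9$.

\subsection{The results and description of their proof}
The first statement is Theorem~1.1 of \cite{C19}, with dimension $5$
included.

\begin{theorem}\label{main}
Let $u$ be a stable solution of \eqref{eq}. Suppose that either
\begin{enumerate}
\item[(a)] $3\le n\le5$, or
\item[(b)] $2\le n\le9$, $\Omega$ is a ball, and $u$ solves \eqref{dir}.
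\end{enumerate}
Then, for every $\delta>0$,
\begin{equation}\label{interior}
\|u\|_{L^\infty(K_\delta)}\le
C\big(\|u\|_{L^1(\Omega)}+\|\nabla u\|_{L^2(\Omega\setminus K_\delta)}\big),
\end{equation}
where $C$ depends only on $\Omega$ and $\delta$.

In case {\rm(b)}, and also in case {\rm(a)} if $\Omega$ is convex and $u$
is a positive solution of \eqref{dir}, we have
\begin{equation}\label{global}
\|u\|_{L^\infty(\Omega)}\le C,
\end{equation}
where $C$ depends only on $\Omega$, $f$, and $\|u\|_{L^1(\Omega)}$.
\end{theorem}

In \cite{C19} the assertion on balls does not mention the boundary
condition. Its proof there uses the radial symmetry of $u$, and hence
concerns problem \eqref{dir}. Read literally, however, it claims
\eqref{interior} for nonradial solutions as well. To cover that reading
too, we prove the following result. Up to the form of the right hand side,
it is due to \cite[Theorem~1.2]{HZZ}.

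\begin{theorem}\label{nine}
If $2\le n\le9$, then \eqref{interior} holds for every stable solution of
\eqref{eq}, with $C$ depending only on $\Omega$ and $\delta$.
\end{theorem}

Theorem~\ref{main} rests on a decay estimate for the energy.

\begin{proposition}\label{decay}
Let $u$ be a stable solution of \eqref{eq}, $y\in K_\delta$, and
$0<\lambda\le\delta/2$. Then
\begin{equation}\label{morrey}
\int_{B_\lambda(y)}|\nabla u|^2\,dx\le
C\lambda^\beta\int_{\Omega\setminus K_\delta}|\nabla u|^2\,dx
\end{equation}
with $\beta=2\sqrt{n-2}$ if $n\ge3$, and with $\beta=2+2\sqrt{n-1}$ if
$n\ge2$ and $u$ is radially symmetric about $y$. The constant $C$ depends
only on $\Omega$ and $\delta$.
\end{proposition}

Boundedness follows as soon as $\beta>n-2$. For the first exponent this
means $3\le n\le5$, and for the second one $n\le9$. Both exponents can be
read off the next inequality, in which
$|x\wedge\nabla u|^2=\sum_{i<j}(x_i\partial_ju-x_j\partial_iu)^2$.

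\begin{theorem}\label{keythm}
Let $u$ be a stable solution of \eqref{eq}. For every $\lambda>0$ and
every Lipschitz function $\eta$ vanishing on $\partial\Omega$,
\begin{multline}\label{key}
\int_\Omega
\frac{(n-2)|x\wedge\nabla u|^2+(n-1)\lambda^2|\nabla u|^2}{\lambda^2+|x|^2}
\,\eta^2\,dx\\
\le\int_\Omega\big(|x\wedge\nabla u|^2+\lambda^2|\nabla u|^2\big)
|\nabla\eta|^2\,dx.
\end{multline}
\end{theorem}

The use of rotational derivatives is due to \cite{HZZ}, and the exponent
$2\sqrt{n-2}$ corresponds to the H\"older exponents found there. Our change
is to place the center of rotation outside $\R^n$, at height $\lambda$ in
$\R^{n+1}$. Rotations about such a point detect every direction of $\R^n$,
so that the term $\lambda^2|\nabla u|^2$ appears in \eqref{key}. This term
makes the averaging over centers unnecessary, and it contains the radial
case. The same parameter $\lambda$ removes the singularity of the weight
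and serves as the radius in \eqref{morrey}.

Sections~\ref{sec:key} and~\ref{sec:bounds} contain the whole proof of
Theorem~\ref{main}. As in \cite{C19}, the passage from \eqref{interior} to
\eqref{global} in convex domains uses the classical moving planes bound
near the boundary. Section~\ref{sec:nine} is needed only for
Theorem~\ref{nine}.

\section{The key inequality}\label{sec:key}

We begin with the computation of Sternberg and Zumbrun~\cite{SZ}, written
for an arbitrary vector of solutions to the linearized equation.

\begin{lemma}\label{kato}
Let $V\in C^2(\overline\Omega;\R^N)$ satisfy $LV=0$, and let $\eta$ be
Lipschitz and vanish on $\partial\Omega$. Then
$$
Q(|V|\eta)=\int_\Omega|V|^2|\nabla\eta|^2\,dx
-\int_\Omega\big(|DV|^2-|\nabla|V||^2\big)\eta^2\,dx,
$$
and the last integrand is nonnegative almost everywhere.
\end{lemma}

\begin{proof}
The function $|V|$ is Lipschitz, with $|\nabla|V||\le|DV|$ almost
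everywhere. Multiplying $LV=0$ by $V\eta^2$ and integrating by parts,
$$
\int_\Omega f'(u)|V|^2\eta^2\,dx
=\int_\Omega\big(|DV|^2\eta^2+2|V|\eta\,\nabla|V|\cdot\nabla\eta\big)\,dx.
$$
Subtract this from $\int_\Omega|\nabla(|V|\eta)|^2\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{keythm}]
Let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$, with $\R^n$
spanned by $e_1,\dots,e_n$. Set
$$
X:=\lambda e_0+x,\qquad V:=X\wedge\nabla u.
$$
We give the exterior powers of $\R^{n+1}$ their Euclidean norms, so that
$|X\wedge\omega|\le|X||\omega|$. The components of $V$ are
$$
V_{0j}=\lambda\,\partial_ju,\qquad
V_{jl}=x_j\partial_lu-x_l\partial_ju\qquad(1\le j,l\le n).
$$
They solve $LV=0$, because \eqref{eq} is invariant under translations and
rotations. Moreover $|V|^2=|x\wedge\nabla u|^2+\lambda^2|\nabla u|^2$.

At a point where $V\ne0$, let $N_i$ be the component of $\partial_iV$
orthogonal to $V$. Then $|N_i|^2=|\partial_iV|^2-(\partial_i|V|)^2$.
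Differentiating the identity $X\wedge V=0$, and using it once more, we get
$$
-e_i\wedge V=X\wedge\partial_iV=X\wedge N_i\qquad(1\le i\le n).
$$
Therefore
\begin{align*}
|X|^2\big(|DV|^2-|\nabla|V||^2\big)
&\ge\sum_{i=1}^n|e_i\wedge V|^2\\
&=(n-2)|x\wedge\nabla u|^2+(n-1)\lambda^2|\nabla u|^2.
\end{align*}
For the equality, note that $|e_i\wedge V|^2$ is the sum of the squares of
those components of $V$ that do not carry the index $i$. Thus each
$V_{jl}$ with $1\le j<l$ is counted $n-2$ times, and each $V_{0j}$ is
counted $n-1$ times. Where $V=0$, the last line vanishes. Now
Lemma~\ref{kato} and $Q(|V|\eta)\ge0$ give \eqref{key}.
\end{proof}

\section{Proof of the $L^\infty$ bounds}\label{sec:bounds}

\begin{proof}[Proof of Proposition~\ref{decay}]
Translate so that $y=0$. Let $V$ be as above and
$\rho:=(\lambda^2+|x|^2)^{1/2}$. Put $\gamma:=\sqrt{n-2}$ in the general
case, and $\gamma:=\sqrt{n-1}$ in the radial case, where
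$x\wedge\nabla u=0$. In both cases $\gamma\ge1$, and \eqref{key} gives
\begin{equation}\label{hardy}
\int_\Omega|V|^2\big(\gamma^2\rho^{-2}\eta^2-|\nabla\eta|^2\big)\,dx\le0.
\end{equation}
Choose
$$
\eta=\rho^{-\gamma}\zeta,\qquad
\zeta:=\min\{1,\,2\dist(\cdot,\partial\Omega)/\delta\}.
$$
In $K_{\delta/2}$ we have $\zeta=1$, and the parenthesis in \eqref{hardy}
equals $\gamma^2\lambda^2\rho^{-2\gamma-4}>0$ almost everywhere. In
$\Omega\setminus K_{\delta/2}$ we have $\rho\ge\delta/2$, and the
parenthesis is at least $-C$. Finally, $B_\lambda\subset K_{\delta/2}$,
and in this ball $\rho^2\le2\lambda^2$ and
$|V|^2\ge\lambda^2|\nabla u|^2$. Hence
$$
\lambda^{-2\gamma}\int_{B_\lambda}|\nabla u|^2\,dx
\le C\int_{\Omega\setminus K_{\delta/2}}|V|^2\,dx.
$$
In general $|V|^2\le C|\nabla u|^2$, which gives $\beta=2\gamma$. In the
radial case $|V|^2=\lambda^2|\nabla u|^2$, which gives
$\beta=2\gamma+2$.
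\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: from decay to a pointwise bound.}
Suppose that \eqref{morrey} holds at $y\in K_\delta$ with some
$\beta>n-2$. Let $A(\lambda)$ be the mean of $x\mapsto u(y+\lambda x)$
over $B_1$. For $0<\lambda\le\delta/2$, the Cauchy--Schwarz inequality
gives
$$
|A'(\lambda)|\le\frac1{|B_\lambda|}\int_{B_\lambda(y)}|\nabla u|\,dx
\le C\lambda^{(\beta-n)/2}\|\nabla u\|_{L^2(\Omega\setminus K_\delta)}.
$$
This is integrable at $\lambda=0$. Since $A(0)=u(y)$ and
$|A(\delta/2)|\le C\|u\|_{L^1(\Omega)}$, we conclude that $|u(y)|$ is
bounded by the right hand side of \eqref{interior}. (This is Morrey's
classical argument.)

In case (a) we have $2\sqrt{n-2}>n-2$, and \eqref{interior} follows.

\smallskip
\emph{Step 2: the ball.}
Let $\Omega=B_R$ in case (b). We recall why $u$ is radial and monotone;
see also \cite[Proposition~1.3.4]{D}. Suppose that $Lv=0$ in $B_s$ for
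some $s\le R$, and that $v$ vanishes on $\partial B_s$ and at the origin.
Then $Q(|v|)=Q(v)=0$ in $B_s$. Thus $|v|$ minimizes $Q$ in $H^1_0(B_s)$
and solves $L|v|=0$. By the strong maximum principle, $v\equiv0$.

Applied to $v=x_i\partial_ju-x_j\partial_iu$ in $B_R$, this shows that
$u=u(r)$ is radial. Applied to $v=\partial_1u$, it shows that $u'(s)=0$
forces $u'\equiv0$ in $[0,s]$. So $u'$ does not change sign, and $|u|$ is
nonincreasing in $r$. It is therefore enough to bound $|u(0)|$. Since
$2+2\sqrt{n-1}>n-2$ for $2\le n\le9$, Proposition~\ref{decay} and Step~1
give \eqref{interior}.

\smallskip
\emph{Step 3: the global bound.}
There are $\delta>0$ and $C$, depending only on $\Omega$, such that
$$
M:=\|u\|_{L^\infty(\Omega\setminus K_{2\delta})}\le C\|u\|_{L^1(\Omega)}.
$$
In case (b) this follows from the monotonicity of $|u|$, with
$\delta=R/4$. For positive classical solutions of \eqref{dir} in a smooth
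bounded convex domain, with $f$ locally Lipschitz, it is the moving planes
estimate of de Figueiredo, Lions, and Nussbaum~\cite{FLN}, in the form
given in \cite[Proposition~3.2]{C10}.

Take $0\le\varphi\le1$ with $\varphi=1$ in $\Omega\setminus K_\delta$,
$\varphi=0$ in $K_{2\delta}$, and $|\nabla\varphi|\le1/\delta$.
Multiplying the equation by $u\varphi^2$,
\begin{align*}
\int_{\Omega\setminus K_\delta}|\nabla u|^2\,dx
&\le\int_\Omega|\nabla(u\varphi)|^2\,dx
=\int_\Omega\big(uf(u)\varphi^2+u^2|\nabla\varphi|^2\big)\,dx\\
&\le|\Omega|\Big(M\max_{[-M,M]}|f|+M^2\delta^{-2}\Big).
\end{align*}
Together with \eqref{interior} and the bound on $M$, this proves
\eqref{global}.
\end{proof}

\section{Nonradial solutions up to dimension 9}\label{sec:nine}

We now prove Theorem~\ref{nine}. The function $z:=x\cdot\nabla u$
satisfies
\begin{equation}\label{Lz}
Lz=2\Delta u.
\end{equation}
As in \cite{CFRS}, the plan is to show that the energy decays unless $u$
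is close to a $0$-homogeneous function, and then to exclude the latter.

Three devices in Lemma~\ref{harm} come from \cite{HZZ} (see the outline in
Section~1.3 there): writing terms that contain $f(u)$ as small divergences
by the Riesz representation theorem, using the weak $(1,1)$ inequality,
and recovering $\nabla u$ from $|\nabla u|\nabla u$ through a regularized
inverse. The simplification lies in two places. First, one compactness
lemma replaces their separate quantitative estimates for the primitive of
$f$, for the energy on small sets, and for the translates of
$|\nabla u|\nabla u$. Second, a monotonicity formula, evaluated at a single
maximizing scale, replaces the selection of scales and the iteration. In
exchange, the constants of this section are not explicit, while those of
\cite{HZZ} are.

The compactness lemma is a variant of Allard's strong constancy
lemma~\cite{A}. Repeated indices are summed.

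\begin{lemma}\label{cz}
Let $B$ be a ball and let $g_k$ be bounded in $L^1(B)$, with
$$
\Delta g_k=\partial_{ij}E_k^{ij}+\partial_ib_k^i
\quad\text{in }\mathcal D'(B).
$$
Assume that $E_k^{ij}\in L^2(B)$, that $E_k^{ij}\to0$ in $L^1(B)$, and
that $b_k^i$ is bounded in $L^1(B)$. Then a subsequence of $g_k$ converges
to one and the same function almost everywhere and in $\mathcal D'(B)$.
\end{lemma}

\begin{proof}
Extend $E_k^{ij}$ and $b_k^i$ by zero. Let $T_{ij}$ be the Fourier
multiplier with symbol $\xi_i\xi_j/|\xi|^2$, and let $\Gamma$ be the
fundamental solution of $\Delta$. By Weyl's lemma,
$$
g_k=T_{ij}E_k^{ij}+\partial_i\Gamma*b_k^i+H_k
$$
with $H_k$ harmonic in $B$. The Calder\'on--Zygmund inequality
\cite[Chapter~II]{S} states that
$|\{|T_{ij}E|>t\}|\le C\|E\|_{L^1}/t$ for $E\in L^1\cap L^2$ and $t>0$.
Hence the first term tends to $0$ in measure. It also tends to $0$ in
$\mathcal D'$, since $T_{ij}h$ is bounded for each $h\in C_c^\infty$. The
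second term is precompact in $L^1(B)$, because
$\nabla\Gamma\in L^1_{\rm loc}$. Finally, $H_k$ equals locally its
convolution with a fixed radial mollifier. By the preceding bounds it is
locally uniformly bounded, and hence precompact in $L^1_{\rm loc}(B)$.
\end{proof}

\begin{lemma}\label{harm}
Let $B'\Subset B$ be balls, and let $\varphi\in C_c^\infty(B)$ equal $1$
in $B'$. Let $v_k$ be stable solutions of $-\Delta v_k=f_k(v_k)$ in $B$,
with $f_k\in C^1(\R)$ and with stability forms $Q_k$. Assume that
$\nabla v_k$ is bounded in $L^2(B)$ and that
$$
\varepsilon_k^2:=Q_k\big((x\cdot\nabla v_k)\varphi\big)\to0.
$$
Then a subsequence of $\nabla v_k$ converges in $L^2_{\rm loc}(B')$ to the
gradient of a harmonic function.
\end{lemma}

\begin{proof}
\emph{Step 1: three identities.}
We omit the index $k$ in Steps 1 and 2. Set
$$
m:=|\nabla v|,\qquad W:=m\nabla v,\qquad
a:=\nabla m-\Delta v\,\frac{\nabla v}{m},
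$$
with $a:=0$ where $m=0$. The field $W$ is $C^1$, and
\begin{equation}\label{three}
\begin{gathered}
\nabla(m^2)=2ma+2\Delta v\,\nabla v,\qquad
\diverg W=a\cdot\nabla v+2m\Delta v,\\
\partial_iW_j-\partial_jW_i=a_i\partial_jv-a_j\partial_iv.
\end{gathered}
\end{equation}
At a point where $m>0$, rotate the axes so that $\nabla v=me_n$. Then
$a_i=\partial_{in}v$ for $i<n$, and $a_n=-\sum_{i<n}\partial_{ii}v$. Thus
$$
|a|^2\le n\sum_{i<n}\sum_{j\le n}(\partial_{ij}v)^2
=n\big(|D^2v|^2-|\nabla m|^2\big).
$$
Lemma~\ref{kato}, with $V=\nabla v$ and $\eta=\varphi$, shows that $a$ is
bounded in $L^2(B')$.

\smallskip
\emph{Step 2: the terms with $\Delta v$ are small.}
Let $\psi$ be any of the functions $m,\partial_1v,\dots,\partial_nv$, and
let $h\in C_c^\infty(B')$. Lemma~\ref{kato}, with $V=\nabla v$ or
$V=\partial_iv$, gives $Q(\psi h)\le\|m\nabla h\|_{L^2}^2$. By \eqref{Lz}
and the Cauchy--Schwarz inequality for the nonnegative form $Q$,
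$$
2\Big|\int\psi\,\Delta v\,h\,dx\Big|
=\big|Q\big((x\cdot\nabla v)\varphi,\psi h\big)\big|
\le\varepsilon\|m\nabla h\|_{L^2}.
$$
Apply the Riesz representation theorem in the closure of the space of
fields $m\nabla h$. We obtain $e\in L^2(B';\R^n)$ such that
\begin{equation}\label{small}
\psi\,\Delta v=\diverg(me)\quad\text{in }\mathcal D'(B'),\qquad
\|e\|_{L^2}\le\varepsilon.
\end{equation}
Here $me\in L^2(B')$ and $\|me\|_{L^1}\le C\varepsilon$.

\smallskip
\emph{Step 3: strong convergence.}
Along a subsequence, $\nabla v_k\rightharpoonup\nabla v$ and
$a_k\rightharpoonup a$ in $L^2(B')$, for some $v\in H^1(B')$. From now on
$m=|\nabla v|$ and $W=m\nabla v$ refer to this limit. For any vector field
$Y$,
$$
\Delta Y_j=\partial_j\diverg Y+\partial_i(\partial_iY_j-\partial_jY_i).
$$
Hence, by \eqref{three} and \eqref{small}, Lemma~\ref{cz} applies to the
components of $W_k$, and also to $m_k^2$. Since $p\mapsto|p|p$ is a
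homeomorphism of $\R^n$, a subsequence of $\nabla v_k$ converges almost
everywhere, necessarily to its weak limit $\nabla v$. Then $m_k^2\to m^2$
almost everywhere and therefore, by Lemma~\ref{cz}, in $\mathcal D'(B')$.
Combined with weak convergence, this gives $\nabla v_k\to\nabla v$ in
$L^2_{\rm loc}(B')$.

\smallskip
\emph{Step 4: the limit is harmonic.}
We may now pass to the limit in \eqref{three}, using \eqref{small}:
$$
\nabla(m^2)=2ma,\qquad\diverg W=a\cdot\nabla v.
$$
It follows that, for every $\tau>0$,
\begin{equation}\label{chain}
\diverg\frac{W}{(m^2+\tau)^{1/2}}
=\frac{\diverg W}{(m^2+\tau)^{1/2}}
-\frac{W\cdot\nabla(m^2)}{2(m^2+\tau)^{3/2}}
=\frac{\tau\,a\cdot\nabla v}{(m^2+\tau)^{3/2}}.
\end{equation}
To justify the first equality, replace $W$ and $m^2$ by their convolutions
with the same nonnegative mollifier. The inequality $|W|\le m^2$ is
preserved. So the coefficients of $\diverg W$ and $\nabla(m^2)$ stay
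bounded by $\tau^{-1/2}$ and converge almost everywhere, while the
mollifications of $\diverg W$ and $\nabla(m^2)$ converge in
$L^1_{\rm loc}$.

The last term of \eqref{chain} is bounded by $|a|$ and tends to zero
pointwise as $\tau\downarrow0$. The field on the left tends to $\nabla v$
in $L^1$. Hence $\Delta v=0$.
\end{proof}

\begin{proposition}\label{decaynine}
Let $2\le n\le9$ and let $u$ be a stable solution of \eqref{eq} in $B_2$.
There are $\alpha>0$ and $C$, depending only on $n$, such that
$$
\int_{B_\lambda}|\nabla u|^2\,dx\le
C\lambda^{n-2+\alpha}\int_{B_2}|\nabla u|^2\,dx
\qquad\text{for }0<\lambda\le1.
$$
\end{proposition}

\begin{proof}
\emph{Step 1: a monotonicity formula.}
We have
$2z\Delta u=\diverg(2z\nabla u-|\nabla u|^2x)+(n-2)|\nabla u|^2$. With
\eqref{Lz}, this gives the identity behind \cite[Lemma~2.1]{CFRS}: for
$\eta\in C_c^\infty(B_2)$,
\begin{align*}
Q(z\eta)&=\int\big(z^2|\nabla\eta|^2-2z\Delta u\,\eta^2\big)\,dx\\
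&=\int\Big(z^2|\nabla\eta|^2+(2z\nabla u-|\nabla u|^2x)\cdot\nabla(\eta^2)
-(n-2)|\nabla u|^2\eta^2\Big)\,dx.
\end{align*}
Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ in
$B_1$. For $0<\lambda\le1$ and $\rho=(\lambda^2+|x|^2)^{1/2}$, put
$$
I:=\int_{B_2}|\nabla u|^2\,dx,\qquad
\Theta(\lambda):=\lambda^{10-n}\int|\nabla u|^2\rho^{-8}\zeta^2\,dx.
$$
Take $\eta=\rho^{-4}\zeta$. The terms containing $\nabla\zeta$ contribute
at most $CI$. The remaining integrand is $\zeta^2$ times
$$
-16\lambda^2\rho^{-12}z^2
+\big((10-n)\rho^{-8}-8\lambda^2\rho^{-10}\big)|\nabla u|^2.
$$
Therefore
\begin{equation}\label{mono}
\lambda^{10-n}\Big(Q(z\rho^{-4}\zeta)
+16\lambda^2\int z^2\rho^{-12}\zeta^2\,dx\Big)
\le\lambda\Theta'(\lambda)+C\lambda^{10-n}I.
\end{equation}

\smallskip
\emph{Step 2: a maximizing scale.}
Since $\int_{B_\lambda}|\nabla u|^2\,dx\le16\lambda^{n-2}\Theta(\lambda)$,
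it suffices to find an integer $k\ge2$, depending only on $n$, such that
$\Theta(\lambda)\le k\lambda^{1/k}I$ for all $u$ and all $\lambda\le1$.
Suppose that, for each $k\ge2$, some stable solution $u_k$ violates this.

As $\nabla u_k$ is bounded and $\rho^{-8}\le\lambda^{n-9}|x|^{1-n}$, we
have $\Theta_k(\lambda)=O(\lambda)$ when $\lambda\downarrow0$. Thus
$\lambda^{-1/k}\Theta_k(\lambda)$ attains its maximum over $(0,1]$ at some
$\lambda_k$, and the maximum exceeds $kI_k$. From
$\Theta_k(\lambda)\le\lambda^{2-n}I_k$ we get $\lambda_k^{-n}>k$. So
$\lambda_k<1$ and $\lambda_k\to0$. Writing
$\theta_k:=\Theta_k(\lambda_k)$, we deduce
\begin{equation}\label{max}
\lambda_k\Theta_k'(\lambda_k)=\theta_k/k,\qquad
\lambda_k^{10-n}I_k\le\lambda_k^{1/k}I_k\le\theta_k/k.
\end{equation}
Define
\begin{gather*}
v_k(x):=\theta_k^{-1/2}u_k(\lambda_kx),\qquad
z_k:=x\cdot\nabla v_k,\\
\zeta_k(x):=\zeta(\lambda_kx),\qquad\sigma:=(1+|x|^2)^{1/2},
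\end{gather*}
and let $Q_k$ be the stability form of $v_k$. By \eqref{mono} and
\eqref{max},
\begin{equation}\label{scaled}
\int|\nabla v_k|^2\sigma^{-8}\zeta_k^2\,dx=1,\qquad
Q_k(z_k\sigma^{-4}\zeta_k)+\int z_k^2\sigma^{-12}\zeta_k^2\,dx\le\frac Ck.
\end{equation}
In particular, $\nabla v_k$ is bounded and $z_k\to0$ in
$L^2_{\rm loc}(\R^n)$.

Let $R:=2^{10}$ and let $k$ be large. By maximality,
$\Theta_k(R\lambda_k)\le R^{1/k}\theta_k$. Hence
\begin{align*}
\int_{\{|x|>R\}}|\nabla v_k|^2\sigma^{-8}\zeta_k^2\,dx
&\le16\int\frac{|\nabla v_k|^2\zeta_k^2}{(R^2+|x|^2)^4}\,dx\\
&\le16R^{n-10+1/k}\le\frac12,
\end{align*}
where we used $n\le9$. It follows that
\begin{equation}\label{nontrivial}
\int_{B_R}|\nabla v_k|^2\,dx\ge\frac12.
\end{equation}

\smallskip
\emph{Step 3: the contradiction.}
Take $\varphi\in C_c^\infty(B_{3R})$ with $\varphi=1$ in $B_{2R}$. Choose
$c>0$ so that $\chi:=c\,\varphi\,\sigma^4$ satisfies $|\chi|\le1/2$, and
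let $\tilde\chi:=(1-\chi^2)^{1/2}$. Expanding the squares gives the usual
localization formula
$$
Q_k(\xi\chi)+Q_k(\xi\tilde\chi)
=Q_k(\xi)+\int\xi^2\big(|\nabla\chi|^2+|\nabla\tilde\chi|^2\big)\,dx.
$$
For $\xi=z_k\sigma^{-4}\zeta_k$, the right hand side tends to zero by
\eqref{scaled}. Both terms on the left are nonnegative, and
$\xi\chi=c\,z_k\varphi$ for large $k$. Thus $Q_k(z_k\varphi)\to0$.

By Lemma~\ref{harm}, a subsequence of $\nabla v_k$ converges in $L^2(B_R)$
to $\nabla v$, with $v$ harmonic. Since $z_k\to0$, we have
$x\cdot\nabla v=0$. So $v$ is constant along rays and continuous at the
origin, and hence constant. This contradicts \eqref{nontrivial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nine}]
Let $y\in K_\delta$ and translate so that $y=0$. Use \eqref{key} with
$\lambda=\diam\Omega$ and
$\eta=\min\{1,\dist(\cdot,\partial\Omega)/\delta\}$. This gives
$$
\int_\Omega|\nabla u|^2\,dx\le
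C\int_{\Omega\setminus K_\delta}|\nabla u|^2\,dx.
$$
Proposition~\ref{decaynine}, rescaled to $B_\delta(y)$, now yields
\eqref{morrey} with $\beta=n-2+\alpha$. Step~1 of the proof of
Theorem~\ref{main} gives \eqref{interior}.
\end{proof}

\end{document}
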